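# Real zeros of random polynomials with radial weights: mean, variance and central limit theorem in the normal and stable domains of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic mean and variance of the number of real zeros of random combinations of orthonormal polynomials for a continuous radial weight. We also prove a strong law and a central limit theorem whose rate is optimal up to logarithms. The coefficients need only be attracted to a strictly stable law, so mean zero and finite variance suffice. The constant in the mean equals the Gaussian one exactly when the stable index is 2. The results include Weyl and elliptic polynomials.

## 1. Introduction

Let
$$f_n(x)=\sum_{j=0}^n\xi_jc_jx^j,$$
where the $\xi_j$ are independent copies of a real random variable $\xi$ and the $c_j=c_j^n>0$ are deterministic. Let $N_n$ be the number of real zeros, counted with multiplicity. By convention the zero polynomial has none. A radial weight $\varphi$ gives
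$$c_j=\Big(\int_{\mathbb C}|z|^{2j}e^{-2n\varphi(z)}\,dz\Big)^{-1/2}.\tag{1}$$
The weight $|z|^2/2$ gives rescaled Weyl polynomials. Elliptic (Kostlan) polynomials have $c_j=\binom nj^{1/2}$.

### Previous results

Bayraktar [4] considered nonnegative radial $C^2$ weights with $\varphi\ge(1+\epsilon)\log|z|$ near infinity. His main theorem states that if $\mathbb E\xi=0$, $\mathbb E\xi^2=1$ and $\mathbb E|\xi|^{2+\delta}<\infty$, then
$$\frac{\mathbb EN_n}{\sqrt n}\to\frac1\pi\int_{\mathcal B_\varphi\cap\mathbb R}\sqrt{\tfrac12\Delta\varphi}\,dx.\tag{2}$$
Here $\mathcal B_\varphi$ is the set where $\varphi$ equals its equilibrium potential and $\Delta\varphi>0$. This extends results of Edelman–Kostlan [11] and Tao–Vu [17]. The stronger results known to me concern special ensembles.

- Flasche and Kabluchko [12] found the mean density of real zeros of Weyl and elliptic polynomials under finite variance, on compact intervals avoiding the origin (and the edge, in the Weyl case). They conjectured that stable domains of attraction give a different density.
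- For Gaussian coefficients, the variance asymptotics and the central limit theorem (CLT) are due to Dalmao [9] (elliptic) and Do–Vu [10] (Weyl). Wang, Lu and Liu [19] obtained the rate $n^{-1/4}\log n$ for Gaussian Weyl polynomials.
- Aguirre and Nguyen [1], building on [2], proved the variance asymptotics and CLT for $N_n$ for Weyl polynomials with *symmetric subgaussian* coefficients. They left the removal of symmetry open. They conjectured the CLT for subgaussian coefficients in several models, including the elliptic one, and suggested that $2+\delta$ moments might suffice.

### New results

Our only assumption on $\xi$ is the following.

**(S)** There are $b_m>0$ such that $(\xi_1+\dots+\xi_m)/b_m$ converges in law to a nonconstant variable $S$.

Then $\mathbb Ee^{itS}=e^{-\Psi(t)}$, where $\operatorname{Re}\Psi(1)>0$ and $\Psi(at)=a^\alpha\Psi(t)$ for all $a>0$ and some $\alpha\in(0,2]$. Also $b_m$ is regularly varying of index $1/\alpha$ [6, §8.3]. Every nonconstant centred $\xi$ of finite variance satisfies (S) with $\alpha=2$.

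Let $G$ be a standard normal variable, with density $g$. Put $\Psi_+=\Psi$, $\Psi_-=\operatorname{Re}\Psi$ and
$$\kappa_\pm=\frac1{\pi^2\alpha^{3/2}}\int_{\mathbb R}\log\left|\frac{\mathbb E\Psi_\pm(x+G)}{\Psi_\pm(x)}\right|dx,\qquad \kappa=\kappa_++\kappa_-.$$
Let $Z_0,Z_1$ be independent two-sided Lévy processes with exponent $\Psi/2$, and set
$$X^\pm(x)=\int g(u-x)\,d(Z_0\pm Z_1)(u).$$
Let $Y(I)$ be the total number of zeros of $X^+$ and $X^-$ in $I$, and put $v=\lim_{T\to\infty}T^{-1}\operatorname{Var}Y([0,T])$.

We allow every continuous radial $\varphi:\mathbb C\setminus\{0\}\to\mathbb R$ such that, for some $\epsilon,\beta,C>0$,

**(W)** $\varphi(z)\ge(1+\epsilon)\log|z|$ for large $|z|$, and $\varphi(2z)\le\varphi(z)+C|z|^\beta$ for $0<|z|\le1$.

This includes all the weights in [4]. Let $U$ be the largest convex minorant of $\Phi(s)=\varphi(e^s)$ with slopes in $[0,1]$. It is the equilibrium potential in the variable $s=\log|z|$. Let $q=U''$, which exists almost everywhere, and put $\ell=\int_{\mathbb R}\sqrt q$.

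**Theorem A.** *Assume (S), (W) and (1). Then $\ell<\infty$ and*
$$\frac{\mathbb EN_n}{\sqrt n}\to\kappa\ell,\qquad \frac{\operatorname{Var}N_n}{\sqrt n}\to v\ell,\qquad \frac{N_n}{\sqrt n}\to\kappa\ell\quad\text{a.s.}$$
*For each interval $I$, the expected number of zeros in $\pm e^I$ is $(\kappa_\pm\int_I\sqrt q+o(1))\sqrt n$. If $\ell>0$, then*
$$\sup_x\left|\mathbb P\Big(\frac{N_n-\mathbb EN_n}{\sqrt{\operatorname{Var}N_n}}\le x\Big)-\mathbb P(G\le x)\right|\le C\,\frac{\log^{14}n}{n^{1/4}}.\tag{3}$$
*The same holds for elliptic polynomials, with $q(s)=1/(2\cosh^2s)$ and $\ell=\pi/\sqrt2$.*

**Theorem B.** *The limit $v$ exists and $0<v<\infty$.*

- *If $\alpha=2$, then $\kappa_\pm=1/(\pi\sqrt2)$ and $v=\sqrt2K$, where $K=0.18198\ldots$ is the constant of [10].*
- *If $\alpha<2$, then $0\le\kappa_+\le\kappa_-$ and $0<\kappa_-<1/(\pi\sqrt2)$.*

For a $C^2$ weight, $q(s)=e^{2s}\Delta\varphi(e^s)$ a.e. on $\{U=\Phi\}$, and $q=0$ elsewhere. So for $\alpha=2$ the constant $\kappa\ell$ is the right side of (2). When $\ell>0$ and (S) holds, **formula (2) is therefore true if and only if $\alpha=2$**.

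Theorem A proves the Weyl and elliptic cases of the conjecture in [1] under finite variance alone. Theorems A and B together confirm the conjecture of [12] for these two ensembles, under (S). The exponent $1/4$ in (3) is optimal, because $N_n$ is integer-valued with variance $O(\sqrt n)$. For Gaussian Weyl polynomials, [19] has a smaller logarithmic factor.

Theorem A follows from a result on log-concave sequences $(c_j)$. Put
$$\lambda_j=\log\frac{c_{j-1}}{c_j},\qquad \Lambda(s)=\log\sum_jc_je^{js},\qquad p_s(j)=c_je^{js-\Lambda(s)}.$$
The probability distribution $p_s$ has mean $m(s)=\Lambda'(s)$ and variance $\sigma(s)^2=\Lambda''(s)$. Let $L_n=\int_{\mathbb R}\sigma$. Let $\varepsilon_n(s)$ be the Kolmogorov distance between the standardized $p_s$ and the law of $G$.

**Theorem C.** *Assume (S), and that $-A_0\log n\le\lambda_1\le\dots\le\lambda_n\le A_0\log n$ for a constant $A_0$.*

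*(a) We have $\mathbb EN_n+\operatorname{Var}N_n\le C(L_n+\log^{28}n)$. With probability at least $1-e^{-c\log^2n}$,*
$$|N_n-\mathbb EN_n|\le C(\sqrt{L_n}\log^6n+\log^{14}n).$$

*(b) Suppose also that $L_n/\log^{28}n\to\infty$ and $\int\varepsilon_n\sigma=o(L_n)$. Then $\mathbb EN_n\sim\kappa L_n$ and $\operatorname{Var}N_n\sim vL_n$. The expected number of zeros in $\pm e^I$ is $\kappa_\pm\int_I\sigma+o(L_n)$. The left side of (3) is at most $CL_n^{-1/2}\log^{14}n$.*

### Method and credit

We cut the line into cells of equal length in the metric $\sqrt{1+\sigma^2}\,ds$. Log-concavity alone gives a two-dimensional small-ball estimate and exponential decay of covariances on all but polylogarithmically many of the relevant cells. No Edgeworth expansion or comparison with Gaussian coefficients is needed.

Several ingredients have precedents:

- Combining Jensen's formula, characteristic functions and local limits follows [13, 12]. Stable local limits appear in [14].
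- Truncating coefficients to gain independence is used in [1], which credits Nazarov, Sodin and Volberg. The theorem of [8] is applied to zero counts in [19].
- The computation of $\kappa_\pm$ follows the method of Logan and Shepp [16].
- Lemma 1(c) is a discrete form of the self-concordance in [7].

Throughout, $n$ is large. The positive constants $c,C$ do not depend on $n$ and may change from line to line.

## 2. Preliminaries

Put $\gamma=\alpha/2$, $b(x)=b_{\lceil x\rceil}$ and $\chi(t)=\mathbb Ee^{it\xi}$. By (S), as $x\to\infty$,
$$x\big(1-\chi(t/b(x))\big)\to\Psi(t)\quad\text{locally uniformly in }t.\tag{4}$$
Hence $|1-\chi|$ and $1-|\chi|$ are regularly varying of index $\alpha$ at $0+$. By Potter's bounds [6, Theorem 1.5.6], there is $t_0>0$ such that $|\chi|<1$ on $(0,t_0]$ and, for large $x$,
$$x|1-\chi(t/b(x))|\le C(|t|^\gamma+|t|^3)\qquad(t\in\mathbb R),\tag{5}$$
$$x\big(1-|\chi(t/b(x))|\big)\ge ct^\gamma\qquad(1\le t\le t_0b(x)).\tag{6}$$
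For $|t|>t_0b(x)$, (5) holds simply because $x\le Cb(x)^3$.

The inequality $\mathbb P(|V|>2)\le\int_{-1}^1|1-\mathbb Ee^{itV}|\,dt$ and (5) give, for real $a_j$ and large $x$,
$$\mathbb P\Big(\Big|\sum a_j\xi_j\Big|>b(x)\Big)\le\frac Cx\sum(|a_j|^\gamma+|a_j|^3).\tag{7}$$
In particular $\mathbb P(|\xi|>t)\le Ct^{-\gamma}$.

Write $\|H\|_r=\max_{|z|\le r}|H(z)|$. For entire $H\not\equiv0$,
$$\#\{\text{zeros of }H\text{ in }|z|\le r/8\}\le\log\big(\|H\|_r/\|H\|_{r/8}\big).\tag{8}$$
This is Jensen's inequality for the discs of radii $r/4$ and $3r/4$ about a point where $\|H\|_{r/8}$ is attained.

## 3. Geometry of log-concave weights

In Sections 3, 4 and 6 we assume the hypotheses stated at the start of Theorem C. For a base point $s$, put
$$\omega=\sqrt{1+\sigma^2},\qquad u_j=\frac{j-m}{\omega},\qquad w_j=\omega\,p_s(j),$$
with $w_j=0$ for $j\notin[0,n]$.

**Lemma 1.** *There are absolute constants $\delta_0,\delta_1\in(0,1)$ such that:*

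*(a) $w_j\le Ce^{-\delta_0|u_j|}$ and $\max_jw_j\ge c$;*

*(b) if $\sigma\ge1$, then $w_j\ge\delta_1$ whenever $|u_j|\le\delta_1$;*

*(c) $|\omega'|\le C\omega^2$.*

*Proof.* (a) Let $p^*=p_s(j_0)$ be the largest mass and let $r=\lceil e/p^*\rceil$. The total mass is 1, so $p_s(j_0\pm r)\le p^*/e$. Log-concavity gives $p_s(j)\le p^*e^{1-|j-j_0|/r}$, and hence $\omega+|m-j_0|\le Cr$. Chebyshev's inequality gives $(4\sigma+1)p^*\ge3/4$, so $r\le C\omega$.

(b) Under $p_s$, the variable $u=u_j$ has mean 0, second moment at least $1/2$ and bounded fourth moment. By Hölder's inequality, its positive and negative parts have mean at least $c$. So for suitable constants $c',C'$, each range $c'\le\pm u\le C'$ has mass at least $c'$. Each range therefore contains an index with $w_j\ge c$. Log-concavity gives the same bound between these two indices.

(c) The quantity $2\omega\omega'=\Lambda'''$ is the third central moment of $p_s$, which is $O(\omega^3)$ by (a). ∎

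Put $\tau(s)=\int_0^s\omega$ and $d(s,y)=|\tau(s)-\tau(y)|$. By (c),
$$|\log\omega(s)-\log\omega(y)|\le Cd(s,y).\tag{9}$$
Let $\rho=\delta_0/16$. The *cells* are $I_k=\tau^{-1}[k\eta,(k+1)\eta)$, with left endpoints $s_k$. By (9) we can fix the absolute constant $\eta\in(0,1)$ so that $\omega(s_k)|I_k|\le\rho/8$.

Let $D=\lceil\log^2n\rceil$. A point $s$ is *good* if $\sigma(y)\ge D^3$ whenever $d(s,y)\le D$. A cell is good if every point of its closure is good.

**Lemma 2.** *Let $s$ be good and $1\le R\le D$. Define $s_\pm$ by $\tau(s_\pm)=\tau(s)\pm R$, and put $J(s,R)=\{j:m(s_-)<j<m(s_+)\}$. Then $p_s(J(s,R)^c)\le Ce^{-cR}$.*

*Proof.* By Chernoff's bound,
$$p_s\{j\ge m(s_+)\}\le e^{\Lambda(s_+)-\Lambda(s)-(s_+-s)m(s_+)}=\exp\Big(-\int_s^{s_+}(y-s)\sigma(y)^2\,dy\Big).$$
On this interval $\sigma^2\ge\omega^2/2$. If $d(s,y)\ge1$, then $(y-s)\omega(y)\ge c$ by (9). So the integral is at least $c(R-1)$. The lower tail is symmetric. ∎

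## 4. Zeros in a cell

For either sign and a set $J$ of indices, define
$$F^\pm_{s,J}(z)=\frac1{b(\omega)}\sum_{j\in J}(\pm1)^j\xi_jw_je^{u_jz}.$$
We omit $J$ when it contains all indices, and we omit the sign when it is irrelevant. Then
$$F_s^\pm(z)=\frac{\omega}{b(\omega)}e^{-\Lambda(s)-mz/\omega}f_n(\pm e^{s+z/\omega}).\tag{10}$$

**Lemma 3.** *Let $s$ be good, $r,t>0$ and $a_j=w_je^{4r|u_j|}$. Then*
$$\mathbb P(\|F_{s,J}\|_r>t)\le C(t^{-\gamma}+t^{-3})\,\frac1\omega\sum_{j\in J}(a_j^\gamma+a_j^3).$$
*For $r=\rho$, the right side is at most $C(t^{-\gamma}+t^{-3})p_s(J)^{\gamma/2}$.*

*Proof.* If $\|F_{s,J}\|_r>t$, then for some $l\ge0$ the $l$-th Taylor coefficient exceeds $\frac t2(2r)^{-l}$ in modulus. Since $w_j|u_j|^l/l!\le(4r)^{-l}a_j$, we may apply (7) with coefficients bounded by $2^{1-l}a_j/t$. Summing over $l$ gives the first claim.

For $r=\rho$, Lemma 1(a) gives $a_j\le Cw_j^{1/2}e^{-\delta_0|u_j|/4}\le C$. Now apply Hölder's inequality with exponent $2/\gamma$. ∎

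The next estimate holds at superpolynomially small scales, even for discrete $\xi$.

**Lemma 4.** *There is $\delta_2>0$ such that, for good $s$ and $\epsilon\ge e^{-\delta_2D}$,*
$$\mathbb P(|F_s(0)|\le\epsilon)\le C\epsilon,\qquad \mathbb P(|F_s(0)|+|F_s'(0)|\le\epsilon)\le C\epsilon^2.$$

*Proof.* Fix a unit vector $\theta\in\mathbb R^2$. Put $h_j=\theta_1+\theta_2u_j$, $a_j=w_j|h_j|$ and $b=b(\omega)$. At the point $T\theta$, the characteristic function of $(F_s(0),F_s'(0))$ has modulus
$$\Pi(T)=\prod_j|\chi(Ta_j/b)|.$$
All bounds below are uniform in $\theta$.

*Small $T$.* On one of the two ranges $\delta_1/4\le\pm u_j\le\delta_1/2$ we have $|h_j|=|\theta_1|+|\theta_2u_j|$. This gives at least $c\omega$ indices with $c\le a_j\le C$. By (6), there is a constant $t_1>0$ such that
$$\Pi(T)\le Ce^{-cT^\gamma}\qquad(0\le T\le t_1b).\tag{11}$$

*Large $T$.* Let $j_-$ be one of those indices. Let $\tau(s_+)=\tau(s)+D$ and $j_+=\lceil m(s_+)\rceil$. Since $\omega\le n+1$, Lemma 2 gives $w_{j_+}\le e^{-cD}$. By Lemma 1(b), it follows that $j_+-j_-\ge cD^3$.

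By Lemma 1(a,b) and concavity, the increment of $\log p_s$ at $j_-$ is $O(1/\omega(s))$. Likewise, the increment of $\log p_{s_+}$ at $j_+$ is $O(1/\omega(s_+))$. The increments of $\log p_s$ and $\log p_{s_+}$ differ by $s_+-s\le D^{-2}$. Concavity therefore gives
$$|\log(w_{j+1}/w_j)|\le CD^{-2}\qquad(j_-\le j\le j_+).\tag{12}$$

Starting at $j_-$, cut $[j_-,j_+]$ into blocks of $D$ consecutive indices and discard the remainder. Also discard the blocks that come within distance $D$ of the real root of the affine function $j\mapsto h_j$, if it has one. These are at most four consecutive blocks. The retained blocks have three properties.

- The first block is retained and $a_j\ge c$ on it. Indeed, $|h_{j_-}|\ge c$ and $|h_{j+1}-h_j|\le D^{-3}$.
- On the last retained block, $a_j\le e^{-cD}$. This follows from (12) and $|h_j|\le n+1$.
- On the union of two successive retained blocks, $a_j$ varies by a bounded factor. For $w_j$ this follows from (12). For $|h_j|$, note that the distances to the root are at least $D$ and differ by $O(D)$, including across the gap.

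Let $t_1b\le T\le e^{\delta_2D}$ with $\delta_2$ small. Take the first retained block on which $\max Ta_j/b\le t_0$. By the three properties this block exists, and $Ta_j/b\in[c,t_0]$ throughout it. Hence $\Pi(T)\le e^{-c'D}$, where $c'$ does not depend on $\delta_2$. Decrease $\delta_2$ so that $2\delta_2\le c'$.

Esseen's inequality [18, Lemma 7.17] says that a random vector $V\in\mathbb R^k$ satisfies
$$\mathbb P(|V|\le\epsilon)\le C_k\epsilon^k\int_{|t|\le1/\epsilon}|\mathbb Ee^{it\cdot V}|\,dt.$$
For $k=1,2$, our two bounds on $\Pi$ make the right side at most $C\epsilon^k+Ce^{-c'D}\le C\epsilon^k$. ∎

Let $M_k^\pm$ be the number of zeros of $f_n$ in $\pm e^{I_k}$, and let $M_k=M_k^++M_k^-$. For a good cell and $1\le R\le D$, let $M_{k,R}$ be the minimum of $R$ and the corresponding count for the polynomial $\sum_{j\in J(s_k,R)}\xi_jc_jx^j$.

**Lemma 5.** *For good cells $I_k,I_l$ and $1\le R\le D$,*
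$$\mathbb EM_k^4\le C,\qquad \mathbb P(M_k\ne M_{k,R})\le Ce^{-cR},\qquad |\operatorname{Cov}(M_k,M_l)|\le Ce^{-c\min(|k-l|,D)}.$$

*Proof.* Write $s=s_k$, $F=F_s^\pm$ and $I=[0,\omega(s)|I_k|]\subset[0,\rho/8]$. By (8), $M_k^\pm\le\log(\|F\|_\rho/|F(0)|)$. Lemmas 3 and 4 give
$$\mathbb P(M_k>t)\le Ce^{-c\min(t,D)}.\tag{13}$$
Since $M_k\le n$, the moment bound follows.

Let $x\in I$ and $y=s+x/\omega(s)$. By (10),
$$F(x+z)=ae^{a'z}F_y\big(z\,\omega(y)/\omega(s)\big)$$
with deterministic $a\asymp1$ and $a'=O(1)$. These bounds use (9), $\Lambda''\le\omega^2$ and the regular variation of $b$. Hence Lemma 4 also applies to $(F(x),F'(x))$.

Put $\epsilon=e^{-\delta R}$ with a small constant $\delta\le\delta_2$, and let $\tilde F=F_{s,J(s,R)}$. We claim that outside an event of probability $Ce^{-cR}$:

1. $\|F\|_\rho\le\epsilon^{-1/4}$;
2. $|F|>\epsilon$ at both endpoints of $I$;
3. $\max(|F|,|F'|)>\epsilon$ on $I$;
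4. $|F-\tilde F|\le\epsilon$ and $|F'-\tilde F'|\le\epsilon$ on $I$.

Items 1 and 2 follow from Lemmas 3 and 4. If 1 holds and 3 fails, Cauchy's estimates give $|F|+|F'|\le C\epsilon^{3/4}$ at some point of a fixed $\epsilon$-net of $I$. This has probability at most $C\epsilon^{-1}\epsilon^{3/2}$. By Lemmas 2 and 3, item 4 fails with probability at most $C\epsilon^{-3}e^{-cR}$, which suffices for small $\delta$.

Under 2–4, each function $F+t(\tilde F-F)$, $0\le t\le1$, has only simple zeros in $I$ and none at the endpoints. So $F$ and $\tilde F$ have equally many zeros in $I$. Together with (13), this proves the second claim.

By Cauchy–Schwarz, $\|M_k-M_{k,R}\|_{L^2}\le C(1+R)e^{-cR}$. The sets $J(s_k,R)$ and $J(s_l,R)$ are disjoint when $\eta|k-l|\ge2R$, and then $M_{k,R}$ and $M_{l,R}$ are independent. Taking $R=\min(\eta|k-l|/2,D)$ gives the covariance bound. If this $R$ is less than 1, use the moment bound instead. ∎

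**Lemma 6.** *Any interval $I$ contains $\eta^{-1}\int_I\sigma+O(D^5)$ good cells. There are at most $\min(n,2L_n/\eta)$ good cells in all. With probability at least $1-e^{-cD}$,*
$$0\le N_n-\sum_{k\ \mathrm{good}}M_k\le D^7.$$

*Proof.* *Counting cells.* Put $A=A_0\log n+3$. For $s\le-A$ we have $p_s(j)\le e^{-j(|s|-A+3)}$, and symmetrically for $s\ge A$. So $\sigma(s)^2\le Ce^{-(|s|-A)}$ for $|s|\ge A$, and all good cells lie in $[-A,A]$. Since $\int\sigma^2=n$, only $O(\sqrt{An})\le n$ cells meet $[-A,A]$. Each good cell has $\int_{I_k}\sigma\ge\eta/2$.

A bad cell meeting $[-A,A]$ lies within $d$-distance $D+1$ of a point $y\in[-A,A]$ with $\sigma(y)<D^3$. By (9), a cell containing such a $y$ has length between $cD^{-3}$ and 1. So there are $O(AD^3)$ such cells, and $O(AD^4)$ bad cells meeting $[-A,A]$. As $\sigma\le\omega\le\sigma+1$, the counting claims follow.

*Zeros in a bad cell.* Outside probability $e^{-cD}$, all $|\xi_j|\le e^D$. Fix a cell meeting $[-A,A]$ and put $H=b(\omega)F_{s_k}$. On that event, $\|H\|_\rho\le Cne^D$.

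Let $J\subset[0,n]$ consist of $D$ consecutive indices including a mode of $p_{s_k}$. Then $w_i\ge ce^{-2AD}$ for $i\in J$. Let $P_i$ be the Lagrange polynomial of degree $D-1$ with $P_i(u_j)=\mathbf 1_{i=j}$ for $j\in J$. The absolute values of its coefficients sum to at most $(\omega+n)^D$. Moreover,
$$w_i^{-1}\big(P_i(d/dz)H\big)(0)=\pm\xi_i+\big(\text{a function of }(\xi_j)_{j\notin J}\big).$$

If $\|H\|_{\rho/8}\le e^{-D^2}$, Cauchy's estimates bound the left side by $e^{CD\log n-D^2}=o(1)$. Given $(\xi_j)_{j\notin J}$, each $\xi_i$ with $i\in J$ must then lie in a prescribed interval of length $o(1)$. Since $\xi$ is nonconstant, this has probability at most $e^{-cD}$. By (8), outside probability $e^{-cD}$ every cell meeting $[-A,A]$ has $M_k\le CD^2$.

*Zeros near $0$ and $\infty$.* The polynomial $H(x)=f_n(e^{-A}x)/c_0$ has coefficients $\xi_ja_j$ with $e^{-2Aj}\le a_j\le e^{-3j}$. So $\|H\|_8\le Ce^D$ when all $|\xi_j|\le e^D$. Outside probability $e^{-cD}$, some $j<D$ has $|\xi_j|\ge c$, and then $\|H\|_1\ge ce^{-2AD}$. By (8), $f_n$ has $O(D^2)$ zeros in $|x|\le e^{-A}$. The reversed polynomial handles $|x|\ge e^A$.

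The total is $O(AD^6)$, which is at most $D^7$. ∎

## 5. The limit process

Stable Lévy paths grow at most polynomially. Integration by parts therefore extends $X^\pm$ to entire functions. The pair $(X^+,X^-)$ is stationary on $\mathbb R$. The proof of Lemma 3, with integrals in place of sums, gives $\mathbb P(\|X^\pm\|_r>t)\le C_rt^{-\gamma}$ for $t\ge1$.

Fix a sign and write $X=X^\pm$. The vector $(X(0),X'(0))$ has characteristic function $e^{-\Theta}$, where
$$\Theta(t_1,t_2)=\int g(u)^\alpha\Psi_\pm(t_1+t_2u)\,du=C_\alpha\,\mathbb E\Psi_\pm(t_1+t_2G/\sqrt\alpha).$$
Since $\operatorname{Re}\Theta(t)\ge c|t|^\alpha$, this vector has a bounded density $p$, and $X(0)$ has a bounded density $p_1$. By Bulinskaya's lemma [3, Proposition 1.20], for each deterministic $C^1$ function $h$, the process $X+h$ almost surely has no multiple real zero.

**Lemma 7.** *There are Lipschitz functions $r_\pm$, vanishing at infinity, with $r_\pm(0)=\kappa_\pm$ and the following property. On a bounded interval $I$, the expected number of zeros of $X^\pm$ is $\kappa_\pm|I|$. For $a\in\mathbb R$, that of $X^\pm+ag$ is at most $2+\int_Ir_\pm(-ag(x))\,dx$.*

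*Proof.* If $|t_2|\ge|t_1|$, then $|\Theta(t_1,t_2)-\Theta(t_1,0)|\le C|t_2|^\alpha$ by homogeneity. If $|t_2|\le|t_1|$, the same difference is at most $Ct_2^2|t_1|^{\alpha-2}$, by Taylor expansion and the symmetry of $G$. Put
$$\Gamma(t_1,t_2)=t_2^{-2}\big(e^{-\Theta(t_1,0)}-e^{-\Theta(t_1,t_2)}\big).$$
Using $\min(1,|t_2|^\alpha)\le|t_2|^{\alpha/4}$, we get
$$\int|\Gamma|\,dt_2\le Ce^{-c|t_1|^\alpha}\big(|t_1|^{\alpha-1}+|t_1|^{\alpha/4-1}\big).$$
So $(1+|t_1|)\Gamma$ is integrable. Therefore
$$r(y)=\frac1{2\pi^2}\operatorname{Re}\iint e^{-it_1y}\,\Gamma\,dt_1dt_2$$
is Lipschitz and vanishes at infinity. The identity $|y'|=\pi^{-1}\int(1-\cos t_2y')t_2^{-2}dt_2$ and Fourier inversion give $r(y)=\int|y'|p(y,y')\,dy'$ for a.e. $y$.

Let $h=ag$. By the area formula, for a.e. $y$,
$$\mathbb E\#\{x\in I:X(x)+h(x)=y\}=\int_I\int|y'+h'(x)|\,p(y-h(x),y')\,dy'dx.$$
For $h=0$ this equals $r(y)|I|$. In general it is at most
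$$\int_Ir(y-h(x))\,dx+\int|h'(x)|\,p_1(y-h(x))\,dx.$$
The last term is at most 2, because $h$ is monotone on each half-line.

Now let $y\to0$. The counts converge almost surely, since the zeros are simple and avoid the endpoints. They are bounded in $L^2$ by (8), the tail bound for $\|X\|_r$ and the boundedness of $p_1$. So both conclusions pass to $y=0$.

Finally, substitute $t_1=xt_2$ and use Frullani's integral:
$$r(0)=\frac1{\pi^2}\operatorname{Re}\int_{\mathbb R}\int_0^\infty\frac{e^{-t^\alpha\Theta(x,0)}-e^{-t^\alpha\Theta(x,1)}}t\,dt\,dx=\frac1{\pi^2\alpha}\int_{\mathbb R}\log\left|\frac{\Theta(x,1)}{\Theta(x,0)}\right|dx.$$
Rescaling $x$ by $\sqrt\alpha$ gives $\kappa_\pm$. ∎

**Lemma 8.** *The statements about $\kappa_\pm$ in Theorem B hold.*

*Proof.* For $\alpha=2$, use $\int_{\mathbb R}\log(1+x^{-2})\,dx=2\pi$. In general, $0\le\kappa_+\le\kappa_-$ by Lemma 7 and the triangle inequality.

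Let $h(x)=\mathbb E|x+G|^\alpha$. The heat equation gives $h''+xh'=\alpha h$, that is, $(e^{x^2/2}h')'=\alpha e^{x^2/2}h$. Hence $h'>0$ on $(0,\infty)$ and $h'/h\to0$ at infinity. Also $\log(h/x^\alpha)=O(x^{-2})$ at infinity. Integrating by parts,
$$\int_0^\infty\log\frac h{x^\alpha}=\int_0^\infty\Big(\alpha-\frac{xh'}h\Big)=\int_0^\infty\frac{h''}h=\int_0^\infty\Big(\frac{h'}h\Big)^2.$$
With $Q(y)=\alpha^{-1/2}(h'/h)(\sqrt\alpha\,y)$, this becomes
$$\kappa_-=\frac2{\pi^2}\int_0^\infty Q^2>0,\qquad Q'=\alpha(1-Q^2-yQ),\qquad Q(0)=Q(\infty)=0.$$
For $\alpha=2$ the solution is $Q_2(y)=2y/(1+2y^2)$.

The function $R=Q/y$ is strictly decreasing on $(0,\infty)$. Indeed, it satisfies $yR'+R=\alpha-\alpha y^2(R^2+R)$. This gives $R'<0$ for small $y>0$. Differentiating shows that $R''<0$ at any positive zero of $R'$, so $R'$ has no first positive zero.

Now let $\alpha<2$, and put $\Delta=Q-Q_2$ and $B=Q+Q_2+y$. Then
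$$\Delta'+\alpha B\Delta=-(1-\alpha/2)Q_2'.$$
Integration gives $\int_0^\infty B\Delta=0$. Since $Q_2'$ is first positive and then negative, the function $\Delta\exp(\alpha\int_0^yB)$ first decreases from 0 and then increases. So there is $y_0$ with $\Delta<0$ on $(0,y_0)$ and $\Delta>0$ on $(y_0,\infty)$.

The ratio $V=(Q+Q_2)/B$ is strictly decreasing, because $Q/y$ and $Q_2/y$ are. Therefore
$$\int_0^\infty(Q^2-Q_2^2)=\int_0^\infty B\Delta\,\big(V-V(y_0)\big)<0.\qquad∎$$

**Lemma 9.** *We have $\liminf_{T\to\infty}T^{-1}\operatorname{Var}Y([0,T])>0$. For $\alpha=2$ the limit is $\sqrt2K$.*

*Proof.* If $\alpha=2$, then $X^+$ and $X^-$ are independent Gaussian processes with correlation $e^{-t^2/4}$. For correlation $e^{-t^2/2}$, the asymptotic variance of the zero count per unit length is $K>0$ [10]. Rescaling gives $\sqrt2K$.

If $\alpha<2$, then $(Z_0,Z_1)$ is a function of its Poisson process of jumps. We use the following consequence of the Fock space identity [15, Theorem 1.1]. If $H$ is a square-integrable functional of a Poisson process with intensity $\mu$, and $D_xH$ is its change when a point $x$ is added, then $\operatorname{Var}H\ge\int(\mathbb ED_xH)^2\mu(dx)$.

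The jumps of $Z_0$ have intensity $du\,\nu(da)$, where $\nu$ has unbounded support. Adding a jump of size $a$ at $u$ adds $ag(\cdot-u)$ to both $X^\pm$.

For large $|a|$, define $x_a>0$ by $|a|g(x_a)=1$. Let $r=r_++r_-$, so that $r(0)=\kappa>0$.

- For $|x|\le x_a-1$ we have $|a|g(x)\ge e^{x_a-1/2}$, and so $r(-ag(x))\le\kappa/2$.
- For $|x|\ge x_a$, the Lipschitz bound gives $|r(-ag(x))-\kappa|\le Ce^{-(|x|-x_a)^2/2}$.

Let $u\in[x_a,T-x_a]$. Since $r$ is bounded, Lemma 7 gives
$$\mathbb ED_{(u,a)}Y([0,T])\le C-\kappa(x_a-1).$$
This is at most $-1$ when $|a|\ge a_0$, for a large constant $a_0$. By Fatou's lemma, the lower limit is at least $\nu\{|a|\ge a_0\}>0$. ∎

## 6. Proof of Theorem C

Put $Y_h=Y([h\eta,(h+1)\eta))$.

**Lemma 10.** *Fix $h\in\mathbb Z$. Along any sequence $n\to\infty$, let $I_k$ be a good cell containing a point $s$ with $\varepsilon_n(s)\to0$. Then $(M_k,M_{k+h})$ converges in law to $(Y_0,Y_h)$, and $\mathbb EM_k^\pm\to\eta\kappa_\pm$.*

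*Proof.* Asymptotically normal log-concave distributions on $\mathbb Z$ with variance tending to infinity satisfy the local limit theorem [5, Lemma 2]. That is, $\sup_j|w_j-g(u_j)|\to0$. Log-concavity then gives, for each $B$ and all large $n$,
$$w_j\le C_Be^{-B|u_j|}.\tag{14}$$
By Lemma 3 and Montel's theorem, $(F_s^+,F_s^-)$ is tight for locally uniform convergence on $\mathbb C$.

A real linear combination of real and imaginary parts of values of $F_s^\pm$ has the form
$$b(\omega)^{-1}\sum_j\xi_jw_jH_{j\bmod2}(u_j),$$
where $H_0,H_1$ are real continuous functions of at most exponential growth. By (4), (5) and (14),
$$\sum_j\Big(1-\chi\Big(\frac{w_jH_{j\bmod2}(u_j)}{b(\omega)}\Big)\Big)\to\frac12\int\big(\Psi(gH_0)+\Psi(gH_1)\big).$$
The summands are uniformly $O(1/\omega)$ and their moduli have bounded sum. So the characteristic functions converge. Since $g(u)e^{uz}=e^{z^2/2}g(u-z)$, we obtain
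$$(F_s^+,F_s^-)\Rightarrow e^{z^2/2}(X^+,X^-).$$

By (14), $\Lambda(s+x/\omega)-\Lambda(s)-mx/\omega\to x^2/2$ locally uniformly, together with its derivatives. Hence $\tau(s+x/\omega)-\tau(s)\to x$ locally uniformly. Pass to a subsequence on which $\tau(s)-k\eta\to\theta$. The rescaled cells then converge to $[0,\eta)-\theta$ and $[h\eta,(h+1)\eta)-\theta$.

The zeros of the limits are almost surely simple and avoid the endpoints. So the counts converge in law, and by stationarity the limit does not depend on $\theta$. The means converge by Lemmas 5 and 7. ∎

*Proof of Theorem C.* Put
$$W_0=\sum_{k\ \mathrm{good}}M_k,\qquad W=\sum_{k\ \mathrm{good}}M_{k,D}.$$
Both sums are at most $nD$. Lemmas 5 and 6 give
$$\mathbb P(|N_n-W|>D^7)\le e^{-cD},\qquad \|N_n-W_0\|_{L^2}+\|N_n-W\|_{L^2}\le CD^7.\tag{15}$$
The summands of $W$ lie in $[0,D]$ and are $r$-dependent, with $r=\lceil2D/\eta\rceil$.

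(a) Lemma 5 gives $\mathbb EW_0+\operatorname{Var}W_0\le C(L_n+1)$. With (15), this bounds the mean and variance of $N_n$.

Split $W$ into $r+1$ sums of independent variables. Hoeffding's inequality gives
$$\mathbb P\big(|W-\mathbb EW|>D^3\sqrt{L_n}\big)\le CDe^{-cD^2}.$$
With (15), this proves the concentration bound.

(b) Each good cell has $\int_{I_k}\sigma\ge\eta/2$. By Markov's inequality there are $\varepsilon_n'\to0$ such that all but $o(L_n)$ good cells contain a point with $\varepsilon_n(s)\le\varepsilon_n'$. Lemma 10 applies to every sequence of such cells, so its conclusions hold uniformly over them. The statements about means now follow from Lemmas 5 and 6.

Fix $h$. By the count of bad cells in the proof of Lemma 6, $I_{k+h}$ is good for all but $o(L_n)$ of the good cells $I_k$. Lemma 10 and the fourth moment bound give
$$\frac\eta{L_n}\sum_{k:\ k,\,k+h\ \mathrm{good}}\operatorname{Cov}(M_k,M_{k+h})\to\operatorname{Cov}(Y_0,Y_h).$$
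By Lemma 5, the left side is $O(e^{-c|h|})$ for $|h|\le D$, and the terms with $|h|>D$ contribute $o(1)$ in total. So the limiting covariances are absolutely summable, and dominated convergence gives
$$\frac{\operatorname{Var}W_0}{L_n}\to\frac1\eta\sum_h\operatorname{Cov}(Y_0,Y_h)=\lim_{T\to\infty}\frac{\operatorname{Var}Y([0,T])}T=v.\tag{16}$$
By Lemma 9, $v>0$. By (15), $\operatorname{Var}N_n\sim\operatorname{Var}W\sim vL_n$.

Chen and Shao [8, Theorem 2.6] proved the following. If $V_k$ are centred and $r$-dependent with $\operatorname{Var}\sum V_k=1$, then the Kolmogorov distance between $\sum V_k$ and $G$ is at most $C(r+1)^2\sum\mathbb E|V_k|^3$, with $C$ absolute.

For the standardized $W$ this gives $CD^5L_n^{-1/2}$. By (15), the means and standard deviations of $N_n$ and $W$ differ by $O(D^7)$. So do the variables themselves, outside probability $e^{-cD}$. Passing from $W$ to $N_n$ therefore adds $O(D^7L_n^{-1/2})$ to the Kolmogorov distance. ∎

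## 7. Proofs of Theorems A and B

**Lemma 11.** *Let $\lambda_j$ be nondecreasing in $j$, and suppose that:*

*(i) $c(j/n)^{1/\beta}\le e^{\lambda_j}\le C\big(n/(n+1-j)\big)^{1/\beta}$ for some $\beta\in(0,1]$;*

*(ii) $n^{-1}\sum_j\delta_{\lambda_j}$ converges weakly to a probability measure $\mu$ whose absolutely continuous part has density $q$;*

*(iii) for a.e. $s$ with $q(s)>0$, there are $t\in(0,1)$ and $B_n>0$ such that $c_je^{js}/B_n\to e^{-x^2/(2q(s))}$ whenever $(j-nt)/\sqrt n\to x\in\mathbb R$.*

*Then $\sigma/\sqrt n\to\sqrt q$ in $L^1(\mathbb R)$, and $\int\varepsilon_n\sigma=o(\sqrt n)$.*

*Proof.* Since $e^{\lambda_j}p_s(j)=e^sp_s(j-1)$, (i) gives $\sum_j(j/n)^{1/\beta}p_s(j)\le Ce^s$. By convexity, $m(s)\le Cne^{\beta s}$. Symmetrically, $n-m(s)\le Cne^{-\beta s}$. Hence
$$\int_s^{s+1}\sigma\le\sqrt{m(s+1)-m(s)}\le C\sqrt n\,e^{-\beta|s|/2}.$$
It therefore suffices to prove local $L^1$ convergence. The functions $\sigma/\sqrt n$ have $L^2$ norm 1, so they are uniformly integrable.

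Let $s$ be as in (iii). Log-concavity bounds $c_je^{js}/B_n$ by $Ce^{-c|j-nt|/\sqrt n}$, with constants depending on $s$. So under $p_s$, the variable $(j-nt)/\sqrt n$ converges with all moments to $N(0,q(s))$. Thus $\sigma/\sqrt n\to\sqrt q$ and $\varepsilon_n\to0$ a.e. on $\{q>0\}$.

The function $\Lambda$ differs by at most $\log(n+1)$ from
$$\max_j(\log c_j+js)=\log c_0+\sum_j(s-\lambda_j)_+.$$
Taking second derivatives, (ii) shows that $n^{-1}\sigma^2ds\to\mu$ weakly. Up to a set of arbitrarily small Lebesgue measure, a bounded part of $\{q=0\}$ is a compact set $E$ with $\mu(E)=0$. For such $E$ we have $n^{-1}\int_E\sigma^2\to0$. This proves the $L^1$ convergence.

The last claim follows from the $L^1$ convergence and dominated convergence. ∎

We now verify (i)–(iii) for the coefficients (1). We may assume $\beta\le1$ and $C\ge1$ in (W). Iterating the second condition in (W) shows that $\Phi$ is bounded below.

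For $0<t<1+\epsilon$, consider the convex functions
$$H_n(t)=\frac1{2n}\log\int e^{2n(ts-\Phi(s))}\,ds.$$
They converge to $\Phi^*(t)=\sup_s(ts-\Phi(s))$, since $L^p$ norms tend to the supremum norm. In polar coordinates, (1) gives
$$\lambda_j=n\big(H_n((j+1)/n)-H_n(j/n)\big).$$
By convexity, $\lambda_j$ is nondecreasing, $\lambda_n\le C$, and $\lambda_{\lceil nt\rceil}\to(\Phi^*)'(t)$ for a.e. $t\in(0,1)$.

*Condition (i).* The upper bound follows from $\lambda_n\le C$. For the lower bound, note that $e^{2\lambda_j}$ is the mean of $e^{2s}$ under the probability density $\psi\propto e^{2js-2n\Phi(s)}$. With $C$ as in (W), define $s^*<0$ by $2nCe^{\beta s^*}=j\log2$. For $s\le s^*$, (W) gives
$$\psi(s+\log2)\ge4^j2^{-j}\psi(s)\ge2\psi(s).$$
So $(-\infty,s^*]$ has mass at most $1/2$. Hence $e^{2\lambda_j}\ge e^{2s^*}/2\ge c(j/n)^{2/\beta}$.

*Condition (ii).* We have $U(s)=\sup_{0\le t\le1}(ts-\Phi^*(t))$. Hence $U'$ is the generalized inverse of $(\Phi^*)'$ on $(0,1)$. So (ii) holds with $\mu$ the measure whose distribution function is $U'$. Its absolutely continuous part has density $q$.

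*Condition (iii).* The function $U$ is affine on each component of the open set $\{\Phi>U\}$. Otherwise, replacing it by a short chord would give a larger admissible minorant. So a.e. $s$ with $q=q(s)>0$ is a Lebesgue density point of $\{\Phi=U\}$ at which
$$U(s+y)=U(s)+ty+qy^2/2+o(y^2).$$
Here $t=U'(s)\in(0,1)$, since $q>0$ and $0\le U'\le1$. Put
$$E_n(y)=n\big(\Phi(s+y/\sqrt n)-U(s)-ty/\sqrt n\big).$$
By the density property, $E_n(y)\to qy^2/2$ locally in measure. Since $\Phi\ge U$ and $U$ is convex, $E_n(y)\ge c\min(y^2,\sqrt n|y|)$, with $c$ depending on $s$.

Let $j+1=nt+x_n\sqrt n$ with $x_n\to x$. Then
$$(c_je^{js})^{-2}=\frac{2\pi e^{2s-2nU(s)}}{\sqrt n}\int e^{2x_ny-2E_n(y)}\,dy.$$
By dominated convergence, the integral tends to $\sqrt{\pi/q}\,e^{x^2/q}$. This proves (iii).

*Elliptic polynomials.* Here $\lambda_j=\frac12\log\frac j{n+1-j}$. So (i) holds with $\beta=1$, and (ii) holds with distribution function $t(s)=e^{2s}/(1+e^{2s})$. The density is $q=2t(1-t)=1/(2\cosh^2s)$. Condition (iii) is the de Moivre–Laplace theorem.

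*Conclusion.* In both cases (i) gives $|\lambda_j|\le A_0\log n$, and Lemma 11 gives $L_n/\sqrt n\to\ell<\infty$.

If $\ell>0$, Theorem C(b) applies and gives the means, the variance and (3). If $\ell=0$, Theorem C(a) shows that the mean and variance are $o(\sqrt n)$. Almost sure convergence follows from Theorem C(a) and the Borel–Cantelli lemma, whatever the joint law of the polynomials of different degrees. This proves Theorem A.

Applied to elliptic polynomials, (16) shows that $v$ exists and is finite. Lemmas 8 and 9 give the rest of Theorem B. ∎
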